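\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\uo}{\mathbf{u}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{STEP #1}}

\title[A short proof of the Guillemin boundary estimates]
{A Short Proof of the Boundary Estimates for the Monge--Amp\`ere Equation
in Polygons with Guillemin Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Bayrami, Seyyedali and Talebi for the
Monge--Amp\`ere equation on a convex polygon with the Guillemin boundary condition
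and a H\"older continuous right-hand side. One pair of explicit barriers shows that
the Hessian of the solution is comparable to that of the Guillemin potential. One
blow-up argument, which covers edges and vertices together, then gives the sharp
weighted bound on the second derivatives of the regular part, and hence its
$C^{1,\alpha}$ regularity up to the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The search for canonical K\"ahler metrics leads to fully nonlinear elliptic
equations, the best known being the complex Monge--Amp\`ere equation solved by Yau
\cite{Yau}. On a toric manifold these become real equations on a convex polytope
$P=\{l_1>0,\dots,l_N>0\}$, with $l_i$ affine. Guillemin \cite{Guillemin} shows that an
invariant metric is encoded by a convex function $u$ on $P$ which differs from
\[
\uo=\sum_{i=1}^N l_i\log l_i
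\]
by a function smooth on $\overline P$, and Abreu \cite{Abreu} computes the scalar
curvature in terms of $u$. Prescribing this curvature couples a Monge--Amp\`ere
equation with its linearization. The resulting system underlies Donaldson's existence
theorem for toric surfaces \cite{Donaldson}.

We are concerned with the first equation of that system, in dimension two. From now on
$P$ is a fixed bounded convex polygon with edges $e_i\subset\{l_i=0\}$,
$1\le i\le N$, and $0<\alpha<1$. We consider convex solutions of
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=\dfrac{H}{l_1\cdots l_N}&\text{in }P,\\[2mm]
v:=u-\uo\in C^\infty(\overline P),
\end{cases}
\qquad 0<a\le H\le A.
\end{equation}
At the common vertex $p$ of two edges $e_i$ and $e_j$, the problem forces
\begin{equation}\label{compat}
H(p)=\det(Dl_i,Dl_j)^2\prod_{k\ne i,j}l_k(p).
\end{equation}
For smooth data there is no other obstruction. Rubin \cite{Rubin} proves this away from
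the vertices, Huang \cite{Huang} treats the vertices, and Huang and Shen \cite{HS} extend
the result to all dimensions.

\begin{theorem}[Rubin, Huang]\label{smooth}
If $H\in C^\infty(\overline P)$ is positive and satisfies \eqref{compat} at every vertex,
then \eqref{MA} has exactly one convex solution with prescribed values at the vertices.
\end{theorem}

The following a priori estimate, which involves only a H\"older norm of $H$, is the main
result of Bayrami, Seyyedali and Talebi \cite{BST}. Our purpose is to prove it by a much
shorter route.

\begin{theorem}[Main Result]\label{main}
Let $u$ be a convex solution of \eqref{MA}. Then
\begin{gather}
C^{-1}D^2\uo\le D^2u\le C\,D^2\uo\quad\text{in }P,\label{E1}\\
\|v\|_{C^{1,\alpha}(\overline P)}\le C,\label{E2}\\
\dist(z,\partial P)^{1-\alpha}\,|D^2v(z)|\le C\quad\text{for all }z\in P,\label{E3}
\end{gather}
where $C$ depends only on the polygon (with its defining functions $l_i$), on
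$\alpha$, $a$, $A$, and on bounds for $\|H\|_{C^{0,\alpha}(\overline P)}$ and
$\|u\|_{C^0(\overline P)}$.
\end{theorem}

By approximation we also recover the existence theorem of \cite{BST}, with the sharp
exponent.

\begin{theorem}[H\"older right-hand side]\label{rough}
Let $H\in C^{0,\alpha}(\overline P)$ be positive and satisfy \eqref{compat} at every vertex.
Given values at the vertices, there is exactly one convex $u\in C^2(P)$ such that
$\det D^2u=H/(l_1\cdots l_N)$, the function $u-\uo$ is Lipschitz on $\overline P$, and $u$
takes these values. It belongs to $C^{2,\alpha}_{\rm loc}(P)$ and satisfies
\eqref{E1}--\eqref{E3}.
\end{theorem}

Let us recall the background. On uniformly convex domains, Caffarelli, Nirenberg and
Spruck \cite{CNS} obtain boundary estimates by differentiating the equation, and
Trudinger and Wang \cite{TW} and Savin \cite{Savin} reach H\"older right-hand sides by
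studying boundary sections. Neither method applies directly here, since we may not use
derivatives of $H$ and $|Du|$ is infinite on $\partial P$. In \cite{BST}, the bound
\eqref{E1} is derived from blow-up arguments modelled on \cite{Donaldson}, carried out
separately at edges and at vertices. A $C^{1,\alpha/2}$ estimate follows from a partial
Legendre transform and a Schauder theory for a Keldysh-type operator at the edges, and
from an approximation by product right-hand sides at the vertices. The exponent is
then raised by means of the complex Monge--Amp\`ere estimate of \cite{TWWY} and an
iteration.

The proof below needs none of these steps. It rests on two observations.

First, the values of $u$ on an edge extend to a convex function with Hessian of rank
one which is affine on the two neighbouring edges. This yields barriers on a strip along
the \emph{whole} edge, endpoints included, and so a Lipschitz bound for $v$ at
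$\partial P$. The estimate \eqref{E1} is then a rescaled interior estimate.

Second, in coordinates $(x,y)$ adapted to a vertex, one can estimate the second
derivatives of $w=u(x,y)-u(x,0)-u(0,y)+u(0,0)$ directly at the sharp rate. If the
estimate failed, a blow-up would produce a solution $W$ of a linear equation on a
half-plane or a quadrant. The weighted pure second derivatives of $W$ solve the
homogeneous equation, vanish on the boundary and grow sublinearly. By the maximum
principle they are zero, and this leads to a contradiction.

Several ideas are borrowed. The dependence of our barriers on the normal variable is
that of Huang \cite{Huang}, as modified for H\"older data in \cite{BST}. The passage from a
Lipschitz bound to a weighted Hessian bound by rescaling is used in \cite{HS}, and the
anisotropic scaling appears in \cite{BST}. Liouville theorems on the quadrant are proved
in \cite{Huang,HS}, and the comparison functions in Lemma~\ref{PL} are of the kind used
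by Rubin \cite{Rubin}. Proving Schauder estimates by blow-up is the method of Simon
\cite{Simon}, and estimates under H\"older continuity in only some variables go back to
Fife \cite{Fife}; see also Dong and Kim \cite{DK}. The only results that we quote in
proving Theorem~\ref{main} are the interior estimate for the Monge--Amp\`ere equation
(Theorem~\ref{interior}) and classical facts on linear uniformly elliptic equations.
Theorem~\ref{smooth} is used only for Theorem~\ref{rough}.

Section~\ref{sec:pre} sets up coordinates and records the behaviour of $u$ on the edges.
Section~\ref{sec:edge} contains the barriers. We prove \eqref{E1} in
Section~\ref{sec:v1} and carry out the blow-up in Section~\ref{sec:v2}. Both theorems are
deduced in Section~\ref{sec:end}. Two short lemmas on linear equations are proved in
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

A constant is \emph{universal} if it depends only on the quantities listed in
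Theorem~\ref{main}. The letters $C,c$ denote positive universal constants. For symmetric
matrices, $X\sim Y$ means $C^{-1}Y\le X\le CY$. We shall use the following identity for
symmetric $2\times2$ matrices:
\begin{equation}\label{cof}
\det X-\det Y=\tr\Big[\cof\Big(\frac{X+Y}2\Big)(X-Y)\Big].
\end{equation}

Fix a vertex, and label the edges so that it is $e_1\cap e_2$. We take $x=l_1$ and $y=l_2$
as coordinates. Then $e_2=[0,L_1]\times\{0\}$ and $e_1=\{0\}\times[0,L_2]$ for some
$L_1,L_2>0$. Put
\begin{gather*}
\rho=\frac34-\frac{x}{L_1}-\frac{y}{L_2},\qquad m=\min\{x,y\},\\
T=\{x>0,\ y>0,\ \rho>0\},\qquad T'=T\cap\{\rho>1/8\}.
\end{gather*}
By convexity, $T\subset P$ and $l_j\ge l_j(0,0)/4>0$ on $T$ for $j\ge3$. Hence
\begin{equation}\label{model}
D^2\uo\sim\diag(1/x,1/y)\quad\text{in }T.
\end{equation}
The triangle $T'$ reaches past the midpoints of $e_1$ and $e_2$. Thus, for each $\delta>0$,
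the sets $T'\cap\{m<\delta\}$ belonging to the $N$ vertices cover all of $P$ outside a compact
subset of $P$.

In $T$ we write $u=x\log x+y\log y+g$, so that $g-v$ is a fixed smooth function on
$\overline T$. The equation reads $\det D^2u=h/(xy)$, that is,
\[
(1+xg_{xx})(1+yg_{yy})-xy\,g_{xy}^2=h,
\]
where $h$ is $H$ times a fixed smooth positive function. In particular $h\ge c$ and
$\|h\|_{C^{0,\alpha}(\overline T)}\le C$. Restricting to the axes, we find
\begin{equation}\label{trace}
1+xg_{xx}(x,0)=h(x,0),\qquad 1+yg_{yy}(0,y)=h(0,y),\qquad h(0,0)=1.
\end{equation}

\begin{lemma}\label{edge}
On the two sides of $T$ which lie on the axes,
\[
|g_{xx}(x,0)|\le Cx^{\alpha-1},\qquad |g_{yy}(0,y)|\le Cy^{\alpha-1}.
\]
Moreover, $v$ is Lipschitz on every edge, with a universal constant.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{trace} and the H\"older bound on $h$. Since
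$x^{\alpha-1}$ is integrable and $|g|\le C$, they give $|g_x(x,0)|+|g_y(0,y)|\le C$. Each edge
is covered by the sides of the triangles at its two endpoints.
\end{proof}

The next theorem is classical. In the plane, a positive lower bound on the determinant
gives a uniform modulus of strict convexity (Heinz \cite{Heinz}), and Caffarelli's
$C^{2,\alpha}$ estimate \cite{Caf90} then applies; see also \cite{Figalli}.

\begin{theorem}[Interior estimate]\label{interior}
Let $R\Subset R'\subset\mathbb R^2$ be bounded convex open sets, and let $\varphi\in C^2(R')$
be convex. Suppose that $|\varphi|\le K$, $\det D^2\varphi\ge1/K$ and
$\|\det D^2\varphi\|_{C^{0,\alpha}(R')}\le K$. Then $\|\varphi\|_{C^{2,\alpha}(R)}\le K'$, and
hence $D^2\varphi\ge I/K'$ in $R$, for some $K'=K'(K,\alpha,R,R')$.
\end{theorem}

It follows that \eqref{E1} and a $C^{2,\alpha}$ bound for $v$ hold on each fixed compact
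subset of $P$. It remains to prove \eqref{E1} and \eqref{E3} in the sets
$T'\cap\{m<\delta\}$, for a universal $\delta$.

\section{Regularity near the Edge}\label{sec:edge}

This section establishes a Lipschitz bound at the boundary which is uniform up to the
endpoints of the edges.

\begin{proposition}\label{lip}
We have $|v(z)-v(z')|\le C|z-z'|$ for all $z\in\overline P$ and $z'\in\partial P$.
\end{proposition}

\begin{proof}
We may assume that $z'\in e_2$ and that the neighbours of $e_2$ are $e_1$ and $e_3$. In the
coordinates above, $l_3$ is a positive multiple of $L_1\sigma-x$, where $\sigma=1+\nu y$ for
some $\nu\in\mathbb R$. For small $\delta$, the strip $S=P\cap\{y<\delta\}$ is the trapezoid
$\{0<y<\delta,\ 0<x<L_1\sigma\}$, and on it $1/2\le\sigma\le2$ and $l_j\ge c$ for $j\ge4$. Thus
\[
\det D^2u=\frac{F}{l_1l_3\,y}\quad\text{in }S,\qquad F\ge c,\qquad
\|F\|_{C^{0,\alpha}(\overline S)}\le C.
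\]
Multiplying by $y$ and letting $y\to0$ gives $u_{xx}=F/(l_1l_3)$ in the interior of $e_2$.

\step{I (extending the boundary values).}
For $z=(x,y)\in\overline S$, set
\[
\pi z=(x/\sigma,0)\in e_2,\qquad \Phi(z)=\sigma\,u(\pi z).
\]
Then $|z-\pi z|\le Cy$, and $l_j(\pi z)=l_j(z)/\sigma$ for $j=1,3$. For these two indices,
\[
(l_j\log l_j)(z)-\sigma\,(l_j\log l_j)(\pi z)=l_j(z)\log\sigma=O(y).
\]
The terms of $\uo$ with $j\ge4$ are smooth on $\overline S$, and $|v|\le C$. Therefore
\begin{equation}\label{uPhi}
\big|\,[u(z)-\Phi(z)-y\log y]-[v(z)-v(\pi z)]\,\big|\le Cy\quad\text{in }\overline S.
\end{equation}
Direct differentiation gives
\[
D^2\Phi=\frac{u_{xx}(\pi z)}{\sigma}\,\xi\otimes\xi
=\frac{\sigma F(\pi z)}{l_1(z)l_3(z)}\,\xi\otimes\xi,\qquad \xi=(1,-\nu x/\sigma).
\]
This matrix is nonnegative and has rank one. So, for any function $\psi=\psi(y)$,
\begin{equation}\label{ratio}
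\frac{\det D^2(\Phi+\psi)}{\det D^2u}=y\psi''(y)\,\frac{\sigma F(\pi z)}{F(z)},
\qquad\text{and}\qquad
\Big|\frac{\sigma F(\pi z)}{F(z)}-1\Big|\le C_0y^\alpha
\end{equation}
with $C_0>0$ universal.

\step{II (the barriers).}
Decrease $\delta$ so that $2C_0\delta^\alpha<1$, and let
\[
\psi_\pm(y)=y\log y\pm\Big(Ky-\frac{2C_0}{\alpha(1+\alpha)}\,y^{1+\alpha}\Big).
\]
Then $y\psi_\pm''=1\mp2C_0y^\alpha>0$, so $\Phi+\psi_\pm$ are convex. For $0<\eta<1/2$ we have
$(1-2\eta)(1+\eta)<1<(1+2\eta)(1-\eta)$. Taking $\eta=C_0y^\alpha$, we see from \eqref{ratio} that
\[
\det D^2(\Phi+\psi_+)<\det D^2u<\det D^2(\Phi+\psi_-)\quad\text{in }S.
\]

On $\partial S$ we have $|v(z)-v(\pi z)|\le Cy$. Indeed, $\pi z=z$ on the bottom side. On a
lateral side, $z$ and $\pi z$ lie on the same edge, and Lemma~\ref{edge} applies. On the top
side, $y=\delta$ and $|v|\le C$. By \eqref{uPhi}, there is a universal $K$ for which
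\[
\Phi+\psi_-\le u\le\Phi+\psi_+
\]
on $\partial S$. The comparison principle extends these inequalities to $S$. Using
\eqref{uPhi} once more, we get $|v(z)-v(\pi z)|\le Cy$ in $\overline S$. With
Lemma~\ref{edge}, this gives
\[
|v(z)-v(z')|\le Cy+C|\pi z-z'|\le C|z-z'|\qquad\text{for }z\in\overline S.
\]
If $z\notin\overline S$, then $|z-z'|\ge c$, and the bound on $|v|$ suffices.
\end{proof}

\section{Regularity near the Vertex I}\label{sec:v1}

We now prove \eqref{E1}. Here and in the next section we work in the triangle $T$, so the
estimates apply to the edges as well as to the vertex. Define
\[
U(x,y)=u(x,0)+u(0,y)-u(0,0),\qquad w=u-U.
\]
Then $w=g(x,y)-g(x,0)-g(0,y)+g(0,0)$. By \eqref{trace} and Proposition~\ref{lip},
\begin{equation}\label{Uw}
D^2U=\diag\Big(\frac{h(x,0)}x,\frac{h(0,y)}y\Big),\qquad |w|\le Cm\quad\text{in }T.
\end{equation}

Given $(x_0,y_0)\in T$ with $y_0\le x_0$, we introduce coordinates $(s,t)$ by
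\begin{equation}\label{scale}
x=x_0+\sqrt{x_0y_0}\;s,\qquad y=y_0t,
\end{equation}
and we put
\[
\tau=\sqrt{y_0/x_0}\in(0,1],\qquad \ell=\frac{x}{x_0}=1+\tau s,\qquad
\mu=\frac m{y_0}=\min\Big\{\frac{\ell}{\tau^2},\,t\Big\}.
\]
Let $\tilde u,\tilde U,\tilde w$ be the functions $u/y_0$, $U/y_0$, $w/y_0$, written in the
variables $(s,t)$. Then
\begin{equation}\label{chain}
\tilde u_{ss}=x_0u_{xx},\qquad \tilde u_{st}=\sqrt{x_0y_0}\,u_{xy},\qquad \tilde u_{tt}=y_0u_{yy},
\end{equation}
and likewise for $U$ and $w$. Consequently,
\begin{equation}\label{tilde}
\det D^2\tilde u=\frac{h(x,y)}{\ell t},\qquad
D^2\tilde U=\diag\Big(\frac{h(x,0)}\ell,\frac{h(0,y)}t\Big),\qquad |\tilde w|\le C\mu.
\end{equation}

\begin{lemma}\label{local}
Let $R\Subset R'$ be bounded open rectangles in the $(s,t)$-plane. Suppose that
\eqref{scale} maps $R'$ into $T$, and that $\ell,t\ge\theta>0$ on $R'$. Then
\[
\|\tilde w\|_{C^{2,\alpha}(R)}+\|D^2\tilde U\|_{C^{0,\alpha}(R)}\le K,\qquad
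K^{-1}I\le D^2\tilde u\le KI\quad\text{in }R,
\]
where $K$ depends only on $R$, $R'$, $\theta$ and universal constants.
\end{lemma}

\begin{proof}
The map \eqref{scale} has a universal Lipschitz constant. So, by \eqref{tilde},
$\det D^2\tilde u$ and $D^2\tilde U$ are bounded in $C^{0,\alpha}(R')$, the determinant is bounded
away from zero, and $\tilde w$ is bounded on $R'$. If $\lambda$ is the tangent plane of
$\tilde U$ at the centre of $R'$, then $\tilde U-\lambda$ is bounded in $C^{2,\alpha}(R')$. Now
apply Theorem~\ref{interior} to $\tilde u-\lambda=(\tilde U-\lambda)+\tilde w$.
\end{proof}

\begin{proposition}\label{hess}
We have $D^2u\sim D^2\uo$ in $P$.
\end{proposition}

\begin{proof}
Let $(x_0,y_0)\in T'\cap\{m<\delta\}$. By symmetry we may assume that $y_0\le x_0$. On the square
\[
B=\{|s|\le1/2,\ |t-1|\le1/2\}
\]
we have $\ell,t\ge1/2$ and $\rho\ge1/8-C\sqrt\delta$. Hence \eqref{scale} maps $B$ into $T$ if
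$\delta$ is universally small, and Lemma~\ref{local} gives $D^2\tilde u(0,1)\sim I$. By
\eqref{chain}, this says that $D^2u(x_0,y_0)\sim\diag(1/x_0,1/y_0)$. In view of \eqref{model}
and the remark after Theorem~\ref{interior}, the proof is complete.
\end{proof}

\section{Regularity near the Vertex II}\label{sec:v2}

Our aim in this section is the sharp decay of the quantity
\[
Q=\max\big\{x|w_{xx}|,\ y|w_{yy}|,\ m|w_{xy}|\big\}.
\]
By Proposition~\ref{hess}, \eqref{model} and \eqref{Uw}, we already know that $Q\le C$ in $T$.

\begin{proposition}\label{sharp}
We have $Q\le Cm^\alpha$ in $T'$.
\end{proposition}

We shall rescale at a point where a weighted form of $Q/m^\alpha$ is largest. The rescaled
functions $\tilde w$ tend to zero in $C^2$ modulo affine functions. After dividing by their
size, we therefore get a linear equation in the limit. Both steps use the
Phragm\'en--Lindel\"of principle of Lemma~\ref{PL}.

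\begin{proof}
Since $g$ is smooth on $\overline T$, we have $w_{xx}=O(y)$, $w_{yy}=O(x)$ and $w_{xy}=O(1)$, with
constants that may depend on $u$. Hence $\rho^{2\alpha}m^{-\alpha}Q$ tends to zero at
$\partial T$, and it attains its maximum $M$ in $T$. It suffices to show that $M$ is
universally bounded.

Suppose not. Then there are solutions $u_k$, with right-hand sides $H_k$ and with common
bounds on the data, such that $M_k\to\infty$. Let $(x_k,y_k)$ be the maximum points. We pass
to subsequences freely, and we may assume that $y_k\le x_k$. Put $\rho_k=\rho(x_k,y_k)$ and
\[
\eps_k=Q_k(x_k,y_k)=M_k\,\big(y_k/\rho_k^2\big)^\alpha .
\]
Because $\eps_k\le C$ and $M_k\to\infty$,
\begin{equation}\label{small}
\sqrt{y_k}/\rho_k\to0\qquad\text{and}\qquad y_k^\alpha/\eps_k\to0.
\end{equation}

\step{I (rescaling).}
Apply \eqref{scale} at $(x_k,y_k)$, and regard $Q_k$ as a function of $(s,t)$. We may assume
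that $\tau_k\to\tau\in[0,1]$ and $h_k(x_k,0)\to\kappa>0$. From now on,
\[
\ell=1+\tau s,\qquad \Omega=\{\ell>0,\ t>0\},\qquad \mu=\min\{\ell/\tau^2,t\},
\]
with $\mu=t$ if $\tau=0$. Thus $\Omega$ is a half-plane if $\tau=0$ and a quadrant otherwise.
All limits and bounds below are uniform on compact subsets of $\Omega$. In this sense
$\ell_k\to\ell$ and $\mu_k\to\mu$.

On a compact subset of $\Omega$ we have $|x-x_k|+y=O(\sqrt{y_k})=o(\rho_k)$. So this set is
mapped into $T$ for large $k$, and $\rho/\rho_k\to1$. Moreover, $h_k(x,y)\to\kappa$,
$h_k(x,0)\to\kappa$ and $h_k(0,y)\to1$. By \eqref{tilde},
\[
D^2\tilde U_k\to G_0:=\diag(\kappa/\ell,1/t),\qquad \det D^2\tilde u_k\to\det G_0 .
\]
The definition of $M_k$ gives $Q_k\le\eps_k\mu_k^\alpha(\rho_k/\rho)^{2\alpha}$. Using
\eqref{chain}, we obtain
\begin{equation}\label{Q}
\begin{gathered}
Q_k=\max\big\{\ell_k|\partial_{ss}\tilde w_k|,\ t|\partial_{tt}\tilde w_k|,\
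\tau_k\mu_k|\partial_{st}\tilde w_k|\big\}\le(1+o(1))\,\eps_k\,\mu_k^\alpha,\\
Q_k(0,1)=\eps_k .
\end{gathered}
\end{equation}

\step{II (the first limit).}
We claim that $D^2\tilde w_k\to0$. By Lemma~\ref{local}, we may assume that
$\tilde w_k\to\omega$ in $C^2_{\rm loc}(\Omega)$, with $\omega\in C^{2,\alpha}_{\rm loc}(\Omega)$.
Let $G=G_0+D^2\omega$. Proposition~\ref{hess}, \eqref{tilde} and \eqref{Q} give
\[
G\sim\diag(1/\ell,1/t),\qquad\det G=\det G_0,\qquad|\omega|\le C\mu,\qquad
\ell|\omega_{ss}|\le C\mu^\alpha .
\]
Since $G_0$ is a smooth Hessian, $\omega$ is smooth by Schauder theory.

Suppose that $\tau>0$. By \eqref{cof}, $\omega$ solves $b^{ij}\omega_{ij}=0$ with
$b=\ell t\cof(G+G_0)\sim\diag(\ell,t)$. Lemma~\ref{PL}(ii), applied to $\pm\omega$, gives $\omega=0$.

Suppose that $\tau=0$. Then $G_0$ does not depend on $s$. Differentiating
$\log\det G=\log\det G_0$ twice in $s$, we find
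\[
\tr\big(G^{-1}D^2\omega_{ss}\big)=\tr\big(G^{-1}G_s\,G^{-1}G_s\big)\ge0,
\qquad G^{-1}\sim\diag(1,t).
\]
Lemma~\ref{PL}(i) gives $\omega_{ss}\le0$. So $\omega(\cdot,t)$ is concave and bounded on
$\mathbb R$, and is therefore constant. The equation $\det G=\det G_0$ now reduces to
$\omega_{tt}=0$. In both cases $D^2\omega=0$, which proves the claim.

\step{III (the second limit).}
Let $\beta_k\in\operatorname{span}\{1,s,t,st\}$ agree with $\tilde w_k$ at the four corners of the
unit square $B\subset\Omega$ from Section~\ref{sec:v1}. Set
\[
c_k=\partial_{st}\beta_k=\iint_B\partial_{st}\tilde w_k\,ds\,dt,\qquad
W_k=\frac{\tilde w_k-\beta_k}{\eps_k}.
\]
We claim that $W_k\to0$ in $C^2_{\rm loc}(\Omega)$ along a subsequence.

The functions $W_k$ vanish at the corners of $B$. By \eqref{Q}, $\partial_{ss}W_k$ and
$\partial_{tt}W_k$ are locally bounded. So the $W_k$ are locally bounded, first on the lines
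$t=1/2$ and $t=3/2$, and then, along vertical lines, in all of $\Omega$.

To find their equation, write
\begin{equation}\label{fk}
\det D^2\tilde u_k-\det D^2\tilde U_k=\eps_kf_k,\qquad
f_k=\frac{h_k(x,y)-h_k(x,0)h_k(0,y)}{\eps_k\,\ell_k\,t}.
\end{equation}
The numerator of $f_k$ vanishes at $y=0$ and has a universal $C^{0,\alpha}$ bound in $y=y_kt$.
Hence, on every disc $D\Subset\Omega$,
\begin{equation}\label{star}
\|f_k\|_*:=\sup_D|f_k|+\sup_{\substack{(s,t),(s,t')\in D\\ t\ne t'}}
\frac{|f_k(s,t)-f_k(s,t')|}{|t-t'|^\alpha}=O\Big(\frac{y_k^\alpha}{\eps_k}\Big)\to0,
\end{equation}
by \eqref{small}. Since $D^2\tilde U_k$ is diagonal, \eqref{fk} can be rewritten as
\[
(\partial_{st}\tilde w_k)^2=\partial_{ss}\tilde w_k\;\partial_{tt}\tilde u_k
+\partial_{ss}\tilde U_k\;\partial_{tt}\tilde w_k-\eps_kf_k .
\]
By \eqref{Q}, the right-hand side is $O(\eps_k)$ on $B$. Thus $\gamma_k:=c_k^2/\eps_k$ is bounded,
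and we may assume that $\gamma_k\to\gamma$. Also $c_k\to0$, by Step II. Now
$\det D^2(\tilde U_k+\beta_k)=\det D^2\tilde U_k-c_k^2$, so \eqref{cof} and \eqref{fk} give
\[
b_k^{ij}\,\partial_{ij}W_k=f_k+\gamma_k,\qquad
b_k=\cof\Big(\frac{D^2\tilde u_k+D^2\tilde U_k+D^2\beta_k}2\Big).
\]
The matrices $b_k$ are bounded in $C^{0,\alpha}_{\rm loc}(\Omega)$ by Lemma~\ref{local}, and they
converge to $\cof G_0=\diag(1/t,\kappa/\ell)$ by Step II. By \eqref{star} and Lemma~\ref{compact},
a subsequence of $W_k$ converges in $C^2_{\rm loc}(\Omega)$. The limit $W$ satisfies
\[
\mathcal LW:=\ell\,W_{ss}+\kappa\,t\,W_{tt}=\gamma\,\ell\,t,
\]
and is therefore smooth.

The operators $\ell\,\partial_{ss}$ and $t\,\partial_{tt}$ commute with $\mathcal L$ and annihilate
$\ell t$. Hence both $Z=\ell W_{ss}$ and $Z=tW_{tt}$ solve $\mathcal LZ=0$, and $|Z|\le\mu^\alpha$ by
\eqref{Q}. Lemma~\ref{PL}(i), applied to $\pm Z$, gives $W_{ss}=W_{tt}=0$. As $W$ vanishes at the
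corners of $B$, it vanishes identically. This proves the claim.

\step{IV (the contradiction).}
Since $\tilde w_k=\beta_k+\eps_kW_k$ and $D^2W_k\to0$, the formula for $Q_k$ in \eqref{Q} becomes
\[
\frac{Q_k}{\eps_k}=\mu_k\,\frac{\tau_k|c_k|}{\eps_k}+o(1).
\]
At the point $(0,1)$ we have $\mu_k=1$ and $Q_k=\eps_k$, so $\tau_k|c_k|/\eps_k\to1$. At the point
$(1,2)$ we have $\mu_k=2$, because $\tau_k\le1$. The inequality in \eqref{Q} then gives
$2\le2^\alpha$, which is false.
\end{proof}

\section{Completion of the Proofs of Theorems \ref{main} and \ref{rough}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate \eqref{E1} is Proposition~\ref{hess}. Write $d=\dist(\cdot,\partial P)$, and note
that $d\le Cm$ in $T$. Since $g=w+g(x,0)+g(0,y)-g(0,0)$, Proposition~\ref{sharp} and
Lemma~\ref{edge} give
\[
|D^2v|\le Cm^{\alpha-1}\le Cd^{\alpha-1}\quad\text{in }T'.
\]
Together with the interior estimate, this proves \eqref{E3}.

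For \eqref{E2}, fix $o\in P$ and put $z_\theta=(1-\theta)z+\theta o$. As $d$ is concave,
$d(z_\theta)\ge c\theta$ for all $z\in\overline P$ and $\theta\in[0,1]$. Given distinct
$z,z'\in\overline P$, let $r=|z-z'|/\operatorname{diam}P$. Integrating \eqref{E3} along the
polygonal path through $z$, $z_r$, $z'_r$, $z'$, we obtain
\[
|Dv(z)-Dv(z')|\le C\int_0^r\theta^{\alpha-1}\,d\theta+Cr^{\alpha-1}|z-z'|\le C|z-z'|^\alpha .
\]
Since $|v|\le C$ and $|Dv(o)|\le C$, the estimate \eqref{E2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
\emph{Existence.} Mollify a H\"older extension of $H$ and add small polynomials. This gives
smooth functions $H_n$ which converge uniformly to $H$, are bounded in
$C^{0,\alpha}(\overline P)$, and equal $H$ at the vertices. Let $u_n$ be the solutions given by
Theorem~\ref{smooth}. The second derivative bounds in Lemma~\ref{edge} do not involve
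$\|u_n\|_{C^0}$, and the vertex values are fixed, so the $u_n$ are uniformly bounded on
$\partial P$. By convexity they are uniformly bounded above in $P$. By \eqref{model},
$\det D^2\uo\ge c/(l_1\cdots l_N)$ in $P$, so comparison gives $u_n\ge K\uo-K'$ for suitable fixed
$K,K'$. Theorems~\ref{main} and~\ref{interior} now apply uniformly in $n$, and a subsequence
converges to a solution $u\in C^{2,\alpha}_{\rm loc}(P)$ satisfying \eqref{E1}--\eqref{E3}.

\emph{Uniqueness.} Let $u'$ be another solution. Fix a sign and $\eps>0$, and for small
$\eta>0$ consider the function
\[
\pm(u-u')+\eps|z|^2-\eta\,\uo\quad\text{on }\overline P .
\]
Here $u-u'$ is Lipschitz, while $-\uo$ has slope $+\infty$ along every segment entering $P$ from
$\partial P$. So the maximum is attained at some $z_\eta\in P$. At that point, by \eqref{E1},
\[
\pm(D^2u-D^2u')+2\eps I\le C\eta\,D^2u .
\]
Let $\lambda$ be the least eigenvalue of $D^2u(z_\eta)$. Since $\det D^2u=\det D^2u'$, we get,
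for the two signs respectively,
\[
(1-C\eta+2\eps/\lambda)(1-C\eta)\le1,\qquad 1\le(1+C\eta-2\eps/\lambda)(1+C\eta).
\]
In either case $\lambda\to\infty$ as $\eta\to0$. By \eqref{E1}, the points $z_\eta$ can then
accumulate only at vertices, where $u=u'$. Hence $\pm(u-u')\le\eps\max_{\overline P}|z|^2$, and we
let $\eps\to0$.
\end{proof}

\appendix

\section{Two lemmas on linear equations}\label{app}

The first lemma is a Phragm\'en--Lindel\"of principle for operators of Keldysh type. For
$\tau\in[0,1]$, let $\ell$, $\Omega$ and $\mu$ be as in Step I of Section~\ref{sec:v2}.

\begin{lemma}\label{PL}
Let $L=b^{ij}\partial_{ij}$ have continuous coefficients, with
\[
\Lambda^{-1}\diag(\ell,t)\le b\le\Lambda\diag(\ell,t)\quad\text{in }\Omega
\]
for some $\Lambda\ge1$. Let $Z\in C^2(\Omega)$ satisfy $LZ\ge0$. Assume that, for some $K>0$, either
\begin{enumerate}
\item[(i)] $Z\le K\mu^\alpha$, or
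\item[(ii)] $\tau>0$ and $Z\le K\mu$.
\end{enumerate}
Then $Z\le0$.
\end{lemma}

\begin{proof}
Let $\tau=0$, so that (i) holds with $\mu=t$. For $R>0$, the function
$\psi=s^2+2\Lambda^2t\log(R/t)$ satisfies $\psi\ge0$ and $L\psi\le0$ in $\{0<t<R\}$. Given $\delta>0$,
the inequality
\[
Z\le KR^{\alpha-1}t+\delta\psi
\]
holds, in the sense of upper limits, on the boundary of $(-R',R')\times(0,R)$ for all large
$R'$. By the maximum principle it holds in the whole strip. Let $\delta\to0$, and then
$R\to\infty$.

Let $\tau>0$. Since $K\mu^\alpha-\delta\le K_\delta\,\mu$ for every $\delta>0$, case (i) follows from
case (ii) applied to $Z-\delta$. For (ii), replace $s$ by $r=\ell/\tau^2$. Then
$\Omega=\{r>0,\ t>0\}$, $\mu=\min\{r,t\}$, and the new coefficient matrix $b$ lies between
$\Lambda^{-1}\diag(r,t)$ and $\Lambda\diag(r,t)$. Put
\[
p=\tfrac12(1+\Lambda^{-2})\in(\tfrac12,1],\qquad\psi=(rt)^p,\qquad\xi_\pm=(1/r,\pm1/t).
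\]
Then $D^2\psi=\frac p2\,\psi\,[(2p-1)\,\xi_+\otimes\xi_+-\xi_-\otimes\xi_-]$, and therefore
\[
L\psi\le\frac p2\,\psi\,\Big(\frac1r+\frac1t\Big)\big[(2p-1)\Lambda-\Lambda^{-1}\big]=0 .
\]
On the boundary of $(0,R)^2$ we have $\mu\le R^{1-2p}\psi$. The maximum principle gives
$Z\le KR^{1-2p}\psi$ in this square, and we let $R\to\infty$.
\end{proof}

The second lemma is needed because the functions $f_k$ in \eqref{fk} are not known to be
uniformly H\"older continuous in $s$. We use the pointwise form of the Schauder estimate
(\cite{Caf89}, \cite[Theorem 8.1]{CC}). It says that if $b^{ij}$ is uniformly elliptic and of
class $C^{0,\alpha}$ in a disc $B_r(z_0)$, and if $V\in C^2(B_r(z_0))$ satisfies
$|b^{ij}V_{ij}(z)|\le\Theta|z-z_0|^\alpha$, then
\begin{equation}\label{pointwise}
|D^2V(z_0)|\le K\,(\sup|V|+\Theta).
\end{equation}
Here $K$ depends only on $r$, $\alpha$, the ellipticity constants and the $C^{0,\alpha}$ norm of $b$.

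\begin{lemma}\label{compact}
Let $D$ be a disc in the $(s,t)$-plane. Let $L_k=b_k^{ij}\partial_{ij}$ have uniform ellipticity
constants and coefficients bounded in $C^{0,\alpha}(\overline D)$. Let
$f_k\in C^{0,\alpha}(\overline D)$ satisfy $\|f_k\|_*\to0$, with the norm in \eqref{star}, and let
$\gamma_k$ be bounded constants. Then every uniformly bounded sequence of solutions
$W_k\in C^2(D)$ of $L_kW_k=f_k+\gamma_k$ has a subsequence which converges in $C^2_{\rm loc}(D)$.
\end{lemma}

\begin{proof}
Solve $L_kV_k=f_k$ in $D$ with $V_k=0$ on $\partial D$ (\cite[Theorem 6.14]{GT}). The maximum
principle gives $\sup|V_k|\to0$. Since $L_k(W_k-V_k)=\gamma_k$, the interior Schauder estimate
shows that $W_k-V_k$ is precompact in $C^2_{\rm loc}(D)$. So it is enough to prove that
$D^2V_k\to0$ locally uniformly.

Let $B_r(z_0)\subset D$, with $z_0=(s_0,t_0)$. Define $\zeta_k(s)$, for $|s-s_0|<r$, by
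\[
\zeta_k''(s)=\frac{f_k(s,t_0)}{b_k^{11}(s,t_0)},\qquad\zeta_k(s_0)=\zeta_k'(s_0)=0 .
\]
Then $\|\zeta_k\|_{C^2}=O(\|f_k\|_*)$, and in $B_r(z_0)$
\[
L_k(V_k-\zeta_k)=f_k(s,t)-\frac{b_k^{11}(s,t)}{b_k^{11}(s,t_0)}\,f_k(s,t_0)
=O\big(\|f_k\|_*\,|t-t_0|^\alpha\big).
\]
By \eqref{pointwise}, $|D^2V_k(z_0)|=O(\sup|V_k|+\|f_k\|_*)$. For fixed $r$, this tends to zero
uniformly in $z_0$.
\end{proof}

\end{document}
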